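\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{problem*}{Problem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\res}{\upharpoonright}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\nacc}{\mathrm{nacc}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tp}{\mathrm{top}}

\title{Higher Suslin Trees and Greatly Mahlo Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

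\begin{abstract}
We prove that if \textsf{CH} holds and there is no $\omega_2$-Suslin tree, then $\omega_2$ is greatly Mahlo in $L$. More generally, if $2^\mu = \mu^+$ and $\mu^{++}$ is not greatly Mahlo in $L$, then there is a $\mu^{++}$-Suslin tree, and for uncountable $\mu$ there is a free one. This improves lower bounds of Shelah and Stanley and of Lambie-Hanson and Rinot. In particular, the Suslin hypothesis at $\omega_2$ with \textsf{CH} is strictly stronger in consistency strength than the failure of $\Box_{\omega_1}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{Introduction}

The cost of eliminating the classical trees of height $\omega_1$ is well understood. Suslin trees can be eliminated without large cardinals, either together with Martin's Axiom or together with \textsf{CH} (\cite{ST, DJ}). Kurepa trees require exactly an inaccessible cardinal (\cite{silver}). Krueger and Stejskalov\'{a} \cite{KS} showed, by forcing over a free Suslin tree, that an inaccessible also suffices for a model with no Kurepa tree in which some Suslin tree adds one. To prevent every c.c.c.\ forcing from adding a Kurepa tree requires exactly a Mahlo cardinal (\cite{JS}). In this last case the lower bound comes from $\Box_{\omega_1}$, which holds unless $\omega_2$ is Mahlo in $L$ (\cite{jensen}).

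One cardinal higher, the cost of eliminating Suslin trees is not known. Laver and Shelah \cite{LS} used a weakly compact cardinal to build a model of \textsf{CH} with no $\omega_2$-Suslin tree. Their theorem raised the following question.

\begin{problem*}
What is the consistency strength of \textsf{CH} together with the non-existence of $\omega_2$-Suslin trees? More generally, what is the strength of $2^\mu = \mu^+$ together with the non-existence of $\mu^{++}$-Suslin trees?
\end{problem*}

Assuming also that $2^{\mu^+} = \mu^{++}$, Gregory \cite{gregory} obtained a Mahlo cardinal and Rinot \cite{rinot} a weakly compact cardinal. That assumption fails in the Laver--Shelah model, and without it the lower bounds have followed the pattern of the Kurepa hypothesis. Shelah and Stanley \cite{SS} built Suslin trees from a morass and obtained an inaccessible cardinal. Lambie-Hanson and Rinot \cite{LR} replaced the morass by $\Box_{\mu^+}$ and $\Diamond(\mu^+)$, and obtained a Mahlo cardinal when $\mu$ is uncountable. No argument which only refutes $\Box_{\mu^+}$ can give more than this.

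In this article we go beyond the failure of square. Our main result is as follows.

\begin{maintheorem*}
Suppose that $\mu$ is an infinite cardinal, $2^\mu = \mu^+$, and $\mu^{++}$ is not greatly Mahlo in $L$. Then:
\begin{enumerate}
\item there exists a $\mu^{++}$-Suslin tree;
\item if $\mu$ is uncountable, or if $\mu = \omega$ and $\Diamond$ holds, then there exists a free $\mu^{++}$-Suslin tree.
\end{enumerate}
\end{maintheorem*}

\begin{corollary*}
If \textsf{CH} holds and there is no $\omega_2$-Suslin tree, then $\omega_2$ is greatly Mahlo in $L$.
\end{corollary*}

A greatly Mahlo cardinal $\ka$ is $\xi$-Mahlo for all $\xi < \ka^+$, so the Laver--Shelah theorem cannot be obtained from any smaller degree of Mahloness. We do not solve the problem completely. Greatly Mahlo cardinals are weaker than weakly compact cardinals, and the exact strength remains undetermined.

Let us describe the proof for $\mu = \omega$. Earlier arguments use a square sequence to show that a certain tree is Suslin. We instead apply the Suslin hypothesis repeatedly, and use the antichains which it provides to collapse ordinals. From a square sequence on part of $\omega_2$ we build countably many trees. Given a large antichain in each of them, we get a set $B \subseteq \omega_2$ such that almost every $\alpha$ which has a constructible club inside that part is collapsed in $L[B \cap \alpha]$. The collapsed ordinals carry a larger partial square, and we begin again. Each round removes one degree of Mahloness, and the process can never exhaust $\omega_2$.

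Several ingredients come from earlier work. The idea of colouring $\mu$-sequences of nodes so that two sequences of the same colour are comparable in some coordinate is that of the super-Souslin trees of Shelah and Stanley \cite{SS}. The sets $F_\xi(\nu)$ of Section \ref{Scaffolds} are modelled on Todor\v{c}evi\'{c}'s function $\rho$ (\cite{todorcevic}). Greatly Mahlo cardinals arise through a similar analysis of Mahlo degrees in the work of Mitchell \cite{mitchell} on $I[\omega_2]$ and of Krueger and Schimmerling \cite{KSch} on partial squares. Other debts are noted where they occur.

Sections \ref{Scaffolds} and \ref{Trees} contain the construction of the trees. Section \ref{Squares} supplies the partial squares, and Section \ref{Filter} carries out the rounds described above. Section \ref{Free} derives free trees. Section \ref{Small} treats a case which arises only when $\mu = \omega$ and $\Diamond$ fails.

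\bigskip

\emph{Background and preliminaries:}
Throughout, $\mu$ is an infinite cardinal, $\la = \mu^+$, $\ka = \la^+$, and $2^\mu = \la$. A set is \emph{small} if it has size at most $\mu$.

A \emph{$\ka$-Suslin tree} is a tree of height $\ka$ with no chain or antichain of size $\ka$. If every node has two immediate successors, then a chain of size $\ka$ yields an antichain of size $\ka$, so it is enough to exclude antichains. A $\ka$-Suslin tree is \emph{free} if for any distinct nodes $u_0,\ldots,u_{n-1}$ of the same level, the derived tree $T_{u_0} \otimes \cdots \otimes T_{u_{n-1}}$ is $\ka$-Suslin. A downwards closed tree $T \subseteq {}^{<\ka}2$ is \emph{uniformly $\mu$-coherent} if any two nodes of the same level differ on a small set and each level is closed under modifications on small sets. Its levels then have size at most $\la$.

For $X \subseteq \ka$, let $\Tr(X)$ be the set of regular uncountable $\alpha < \ka$ such that $X \cap \alpha$ is stationary in $\alpha$. A regular cardinal is \emph{greatly Mahlo} if it carries a proper normal filter which contains the set of regular cardinals and is closed under $\Tr$. Every weakly compact cardinal is greatly Mahlo (\cite{BTW}). The cardinal $\mathfrak d_\la$ is the least size of a family of functions from $\la$ to $\la$ which eventually dominates every such function. It is at least $\ka$.

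For a set of ordinals $C$, $\acc(C)$ is the set of non-zero $\eta \in C$ with $\sup(C \cap \eta) = \eta$, and $\nacc(C) = C \setminus \acc(C)$. For clubs $C$ and $D$ in a limit ordinal $\nu$, let
$$
\drop(D,C) = \{ \sup(C \cap \gamma) : \gamma \in D, \ \gamma > \min(C) \}.
$$
We use the following standard facts. The set $\drop(D,C)$ is a club in $\nu$, is contained in $C$, and has order type at most $\ot(D)$. Any $\eta \in \acc(\drop(D,C))$ is in $\acc(C) \cap \acc(D)$ and satisfies $\drop(D,C) \cap \eta = \drop(D \cap \eta, C \cap \eta)$.

\section{Scaffolds and Colours} \label{Scaffolds}

\begin{definition}[Scaffold]
A \emph{scaffold} is a sequence $\langle C_\nu : \nu \in \Gamma \rangle$, where $\Gamma$ is a set of limit ordinals below $\ka$, such that each $C_\nu$ is a subset of $\Gamma \cap \nu$ which is closed in $\nu$, and $C_\eta = C_\nu \cap \eta$ for all $\eta \in C_\nu$. A \emph{thread} is a set $C \subseteq \Gamma$ such that $C_\eta = C \cap \eta$ for all $\eta \in C$.
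\end{definition}

We call $\nu \in \Gamma$ a \emph{limit node} if $C_\nu$ is unbounded in $\nu$, and \emph{isolated} otherwise. For isolated $\zeta$, let $\zeta^- = \max(C_\zeta \cup \{0\})$ and $J_\zeta = [\zeta^-,\zeta)$. For $\nu \in \Gamma$, let $B_\nu$ be the set of isolated members of $C_\nu \cup \{\nu\}$. The intervals $J_\zeta$ for $\zeta \in B_\nu$ partition $\nu$. There is no restriction on the order type of $C_\nu$.

\begin{definition}[Short Scaffold]
A scaffold is \emph{short} if there are clubs $D_\nu \subseteq C_\nu$ in $\nu$ of order type at most $\la$, one for each limit node $\nu$, such that $D_\eta = D_\nu \cap \eta$ for all $\eta \in \acc(D_\nu)$.
\end{definition}

For the rest of this section and the next, fix a short scaffold and the clubs $D_\nu$. When a limit node $\nu$ is understood and $\delta \in \nacc(D_\nu)$, we write $\delta^* = \sup(D_\nu \cap \delta)$. The intervals $[\delta^*,\delta)$ partition $\nu$.

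For $\xi < \la$ define sets $F_\xi(\nu)$ by recursion on $\nu \in \Gamma \cup \{0\}$. Let $F_\xi(0) = \emptyset$. If $\nu$ is isolated, let $F_\xi(\nu) = F_\xi(\nu^-) \cup \{\nu\}$. If $\nu$ is a limit node, let
$$
F_\xi(\nu) = \bigcup \{ F_\xi(\delta) \setminus (\delta^*+1) : \delta \in \nacc(D_\nu), \ \ot(D_\nu \cap \delta) < \xi \}.
$$

\begin{lemma} \label{matrix}
Let $\nu \in \Gamma$ and $\eta \in C_\nu$.
\begin{enumerate}
\item If $\nu$ is isolated and $\eta = \nu^-$, or $\nu$ is a limit node and $\eta \in \acc(D_\nu)$, then $F_\xi(\nu) \cap (\eta+1) = F_\xi(\eta)$ for all $\xi < \la$.
\item In any case, $F_\xi(\nu) \cap (\eta+1) = F_\xi(\eta)$ for all large enough $\xi < \la$.
\end{enumerate}
Moreover, for all $\nu \in \Gamma$, $\langle F_\xi(\nu) : \xi < \la \rangle$ is an increasing and continuous sequence of small sets with union $B_\nu$.
\end{lemma}

\begin{proof}
(1) is immediate from the definition. We prove (2) by induction on $\nu$. The isolated case follows from (1) and the inductive hypothesis.

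Let $\nu$ be a limit node. We first prove (2) for $\delta \in D_\nu$ by induction on $\delta$. If $\delta \in \acc(D_\nu)$, use (1). Otherwise, $F_\xi(\nu)$ and $F_\xi(\delta)$ agree on $(\delta^*,\delta]$ once $\xi > \ot(D_\nu \cap \delta)$. By the two inductive hypotheses, for large $\xi$ both have intersection $F_\xi(\delta^*)$ with $\delta^*+1$. For arbitrary $\eta \in C_\nu$, pass through $\delta = \min(D_\nu \setminus \eta)$.

An easy induction shows that the sets $F_\xi(\nu)$ are small subsets of $B_\nu$, increasing and continuous in $\xi$. Every isolated $\zeta$ belongs to $F_\xi(\zeta)$, so by (2) their union is $B_\nu$.
\end{proof}

For $\eta \in C_\nu$, let $\rho(\eta,\nu)$ be the least ordinal from which on the equation in (2) holds.

For $\nu < \ka$, let $G_\nu$ be the group of functions from $\mu \times \nu$ to $\mathbb Z_2$ with small support. It has size at most $\la$. For a function $u$ on $\mu \times \nu$ and $\eta \le \nu$, we write $u \res \eta$ for $u \res (\mu \times \eta)$, and $u^i$ for the function $\gamma \mapsto u(i,\gamma)$. For each isolated $\zeta$, fix a surjection $e_\zeta$ from $\la$ onto the set of functions from $\mu \times J_\zeta$ to $\mathbb Z_2$ with small support, such that $e_\zeta(0)$ is the zero function.

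\begin{definition}[Colours]
A \emph{colour} is a pair $c = (\xi,p)$, where $\xi < \la$ and $p \in {}^{<\la}\la$. We call $\xi$ the \emph{rank} of $c$. For $\nu \in \Gamma$, define $V_c(\nu) \in G_\nu$ as follows. If $\zeta \in F_\xi(\nu)$ and $j = \ot(F_\xi(\nu) \cap \zeta)$ is in $\dom(p)$, then $V_c(\nu)$ equals $e_\zeta(p(j))$ on $\mu \times J_\zeta$. Everywhere else it is zero.
\end{definition}

The following is immediate from the definitions.

\begin{lemma} \label{colour coherence}
If $\eta \in C_\nu$ and $c$ has rank at least $\rho(\eta,\nu)$, then $V_c(\nu) \res \eta = V_c(\eta)$. In the situation of Lemma \ref{matrix}(1), this holds for all colours.
\end{lemma}

\begin{definition}[Palette]
A \emph{palette} is a set $K$ of colours such that:
\begin{enumerate}
\item for all $\xi < \la$, the set $K_\xi$ of members of $K$ of rank less than $\xi$ is small;
\item for all $\nu \in \Gamma$ and $u \in G_\nu$, there is $c \in K$ such that $V_c(\nu) = u$.
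\end{enumerate}
\end{definition}

\begin{lemma}[Existence of Palettes] \label{palette}
If $\Diamond(\la)$ holds or $\mathfrak d_\la > \ka$, then there exists a palette.
\end{lemma}

\begin{proof}
Consider $\nu \in \Gamma$ and $u \in G_\nu$. For $\zeta \in B_\nu$, let $w(\zeta)$ be the least $j$ such that $e_\zeta(j) = u \res (\mu \times J_\zeta)$. Then $w$ is zero outside a small set. Let $p^{\nu,u}_\xi$ list the values of $w$ along the increasing enumeration of $F_\xi(\nu)$. For all large $\xi$, the colour $c = (\xi,p^{\nu,u}_\xi)$ satisfies $V_c(\nu) = u$. So it suffices to find small sets $P_\xi \subseteq {}^{<\la}\la$ such that for all $\nu$ and $u$, $p^{\nu,u}_\xi \in P_\xi$ for unboundedly many $\xi$.

Suppose that $\mathfrak d_\la > \ka$. Enumerate ${}^{<\la}\la$ as $\langle p_j : j < \la \rangle$, and let $f_{\nu,u}(\xi)$ be the index of $p^{\nu,u}_\xi$. These $\ka$-many functions do not form a dominating family. So there is $g : \la \to \la$ which exceeds each of them on an unbounded set. Let $P_\xi = \{ p_j : j < g(\xi) \}$.

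Suppose that $\Diamond(\la)$ holds, in the form which guesses pairs of subsets of $\la \times \la$. If the guess at $\xi$ consists of a function from a subset of $\xi$ into $\xi$ and a well-ordering of its domain, let $P_\xi$ contain just the list of its values in that order. Otherwise let $P_\xi$ be empty. Given $\nu$ and $u$, fix an injection $\pi : B_\nu \to \la$, and use it to copy $w$ and the ordering of $B_\nu$ into $\la$. For club many $\xi$, $F_\xi(\nu) = \pi^{-1}[\xi]$ and the range of $w$ is contained in $\xi$. At any such $\xi$ where the guess is correct, $p^{\nu,u}_\xi \in P_\xi$.
\end{proof}

\section{Constructing the Trees} \label{Trees}

The goal of this section is the following theorem.

\begin{thm}[Labelling] \label{Labelling}
Assume that $\Diamond(\la)$ holds or $\mathfrak d_\la > \ka$, and that there is no uniformly $\mu$-coherent $\ka$-Suslin tree. Then for every short scaffold there are functions $h : \ka \to \ka$ and $\ell : \ka \times \ka \to \la$ with the following property. If $\nu$ and $\nu'$ belong to a common thread, $\varepsilon \ne \varepsilon'$, $h(\varepsilon) \le \nu$, and $h(\varepsilon') \le \nu'$, then $\ell(\varepsilon,\nu) \ne \ell(\varepsilon',\nu')$.
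\end{thm}

Fix a palette $K$. Let $*$ be a new symbol and set $V_*(\nu) = 0$. For $c \in K$ and $\xi < \la$, let $c[\xi] = c$ if $c \in K_\xi$, and $c[\xi] = *$ otherwise.

By the Hewitt--Marczewski--Pondiczery theorem, a product of at most $2^\mu$ small discrete spaces has a small dense subset. Fix a dense subset $\{ k_i : i < \mu \}$ of $\prod_{\xi < \la} (K_\xi \cup \{*\})$. We say that $i$ \emph{serves $c$ on $H$} if $k_i(\xi) = c[\xi]$ for all $\xi \in H$. By density, for every $c \in K$ and finite $H \subseteq \la$, some $i < \mu$ serves $c$ on $H$.

We define functions $t_\nu : \mu \times \nu \to \mathbb Z_2$ by recursion on $\nu < \ka$, maintaining that
\begin{equation} \label{coh}
t_\nu \res \eta - t_\eta \in G_\eta \quad \text{for all } \eta < \nu.
\end{equation}
A function satisfying (\ref{coh}) always exists. For successor $\nu$, extend the previous function. For limit $\nu$, take a club $\langle \nu_j : j < \cf(\nu) \rangle$ with $\nu_0 = 0$ and copy $t_{\nu_{j+1}}$ on each interval $[\nu_j,\nu_{j+1})$. This works because only a small number of these intervals meet any given $\eta < \nu$.

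Case 1: $\nu \notin \Gamma$. Choose any $t_\nu$ satisfying (\ref{coh}).

Case 2: $\nu$ is isolated. Choose $t_\nu$ satisfying (\ref{coh}) with $t_\nu \res \nu^- = t_{\nu^-}$.

Case 3: $\nu$ is a limit node. For $\delta \in \nacc(D_\nu)$, $\gamma \in [\delta^*,\delta)$, and $i < \mu$, let $c = k_i(\rho(\delta,\nu))$ and define
$$
t_\nu(i,\gamma) = t_\delta(i,\gamma) + V_c(\delta)(i,\gamma) + V_c(\nu)(i,\gamma).
$$
On each interval $[\delta^*,\delta)$ this differs from $t_\delta$ on a small set. As $\ot(D_\nu) \le \la$, (\ref{coh}) follows as before.

In Case 3, we have $t_\nu \res \eta = t_\eta$ for all $\eta \in \acc(D_\nu)$. Indeed, $D_\eta = D_\nu \cap \eta$, and by Lemmas \ref{matrix}(1) and \ref{colour coherence}, $\rho(\delta,\nu) = \rho(\delta,\eta)$ for $\delta \in D_\eta$ and $V_c(\nu) \res \eta = V_c(\eta)$ for all $c$.

For $i < \mu$, let $T_i$ be the set of functions $x : \nu \to 2$, for $\nu < \ka$, which differ from $t_\nu^i$ on a small set. By (\ref{coh}), $T_i$ is a uniformly $\mu$-coherent tree of height $\ka$. For $c \in K$ and $\nu \in \Gamma$, let $s_{c,\nu} = t_\nu + V_c(\nu)$. Then $s_{c,\nu}^i$ is on level $\nu$ of $T_i$.

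The next lemma is the key point. Although $t_\nu$ depends on infinitely many values of $k_i$, the comparison of two levels on a thread depends on only finitely many.

\begin{lemma}[Finite Dependence] \label{Finite Dependence}
For all $\nu \in \Gamma$ and $\eta \in C_\nu$ there is a finite set $H(\eta,\nu) \subseteq \la$ such that whenever $i$ serves $c \in K$ on $H(\eta,\nu)$, we have $s_{c,\eta}^i \subseteq s_{c,\nu}^i$.
\end{lemma}

\begin{proof}
We use induction on $\nu$, with the conventions $H(\nu,\nu) = H(0,\nu) = \emptyset$. If $\nu$ is isolated, then $s_{c,\nu} \res \nu^- = s_{c,\nu^-}$ for all $c$, and we let $H(\eta,\nu) = H(\eta,\nu^-)$.

Let $\nu$ be a limit node. We first define $H(\delta,\nu)$ by induction on $\delta \in D_\nu$. If $\delta \in \acc(D_\nu)$, then $s_{c,\nu} \res \delta = s_{c,\delta}$ for all $c$, so the empty set works. If $\delta \in \nacc(D_\nu)$, write $\rho = \rho(\delta,\nu)$ and let
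$$
H(\delta,\nu) = H(\delta^*,\nu) \cup H(\delta^*,\delta) \cup \{ \rho \}.
$$
Suppose that $i$ serves $c$ on this set. By the inductive hypotheses, $s^i_{c,\nu}$ and $s^i_{c,\delta}$ agree below $\delta^*$. It remains to compare them on $[\delta^*,\delta)$. If $c \in K_\rho$, then $k_i(\rho) = c$, and they agree there by the formula in Case 3. If $c \notin K_\rho$, then $k_i(\rho) = *$, so $t^i_\nu$ and $t^i_\delta$ agree there. In this case $V_c(\nu) \res \delta = V_c(\delta)$ by Lemma \ref{colour coherence}, so again they agree.

For arbitrary $\eta \in C_\nu$, let $\delta = \min(D_\nu \setminus \eta)$ and $H(\eta,\nu) = H(\eta,\delta) \cup H(\delta,\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Labelling} (Labelling)]
No $T_i$ is Suslin, so fix an antichain $\{ a_i(\varepsilon) : \varepsilon < \ka \}$ in each $T_i$, enumerated injectively. Let $h(\varepsilon) < \ka$ be above the heights of $a_i(\varepsilon)$ for all $i < \mu$.

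Suppose that $\nu \in \Gamma$ and $h(\varepsilon) \le \nu$. There is $u \in G_\nu$ such that $a_i(\varepsilon) \subseteq (t_\nu + u)^i$ for all $i < \mu$. Choose $c \in K$ with $V_c(\nu) = u$, and let $\ell(\varepsilon,\nu)$ be the index of $c$ under a fixed injection of $K$ into $\la$. Define $\ell$ arbitrarily elsewhere.

Assume that $\nu \le \nu'$ are on a common thread, $h(\varepsilon) \le \nu$, $h(\varepsilon') \le \nu'$, and the pairs $(\varepsilon,\nu)$ and $(\varepsilon',\nu')$ were assigned the same colour $c$. Choose $i$ which serves $c$ on $H(\nu,\nu')$. By Lemma \ref{Finite Dependence} (Finite Dependence), both $a_i(\varepsilon)$ and $a_i(\varepsilon')$ are initial segments of $s^i_{c,\nu'}$. They are therefore comparable, so $\varepsilon = \varepsilon'$.
\end{proof}

\section{Partial Squares} \label{Squares}

Fix surjections $g_\eta : \la \to \eta$ for $0 < \eta < \ka$. For $A \subseteq \ka$, let $R(A)$ be the set of $\alpha$ with $\la < \alpha < \ka$ such that $L[A \cap \alpha]$ contains no surjection from $\la$ onto $\alpha$.

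\begin{proposition}[Partial Square] \label{Partial Square}
For every $A \subseteq \ka$ there are a set $\Sigma$, containing every limit ordinal in $(\la,\ka) \setminus R(A)$, and a sequence $\langle D_\nu : \nu \in \Sigma \rangle$, such that each $D_\nu$ is a club in $\nu$ of order type at most $\la$, and for all $\eta \in \acc(D_\nu)$, $\eta \in \Sigma$ and $D_\eta = D_\nu \cap \eta$.
\end{proposition}

This is essentially due to Jensen \cite{jensen}, but it is usually stated only for the case that $R(A)$ is empty. We include a proof by the method of Silver machines, in a form close to that of Friedman and Koepke \cite{FK}. A reader who accepts the proposition can go directly to Section \ref{Filter}.

Fix $A$, and let $\la \le \nu < \ka$. Define $W^\nu_\nu = \nu$, let $W^\nu_{\gamma+1}$ be the set of subsets of $W^\nu_\gamma$ definable with parameters over $(W^\nu_\gamma,\in,A \cap \nu)$, and take unions at limits. These sets are transitive and increasing, and their union is $L[A \cap \nu]$.

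A \emph{$\nu$-term} is either a constant or a compound term. A \emph{constant} is an ordinal $\zeta < \nu$; it has rank $\zeta$ and denotes $\zeta$. A \emph{compound term} is a triple $(\gamma,\varphi,\vec\tau)$, where $\gamma \ge \nu$, $\varphi(x,\vec y)$ is a formula with a distinguished variable $x$, and $\vec\tau$ is a tuple of $\nu$-terms of rank less than $\gamma$. It has rank $\gamma$ and denotes $\{ x \in W^\nu_\gamma : W^\nu_\gamma \models \varphi(x,\vec\tau) \}$. The members of $W^\nu_\gamma$ are exactly the sets denoted by terms of rank less than $\gamma$. Let $\supp(\tau)$ be the finite set of ordinals occurring in $\tau$.

Enumerate the formulas in order type $\omega$ so that $\psi$, with distinguished variable $z$, precedes $\varphi$ whenever $\exists z \psi$ is a subformula of $\varphi$. Well-order the terms by rank, then by formula, and then lexicographically by $\vec\tau$. The first compound term of rank $\gamma$ has support contained in $\{0,\gamma\}$. For a compound term $\sigma$, let $f^\nu(\sigma)$ be the least term denoting a member of the set denoted by $\sigma$, if that set is non-empty. It has smaller rank than $\sigma$.

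A \emph{location} is a set which is an initial segment of the compound terms. For a location $t$, a set of ordinals $Y$ is \emph{$t$-closed} if:
\begin{itemize}
\item $\la \cup \{\nu\} \subseteq Y$, and $g_\eta(\zeta) \in Y$ whenever $0 < \eta \in Y \cap \nu$ and $\zeta < \la$;
\item $\supp(f^\nu(\sigma)) \subseteq Y$ whenever $\sigma \in t$, $\supp(\sigma) \subseteq Y$, and $f^\nu(\sigma)$ is defined.
\end{itemize}
In that case $Y \cap \nu$ is an ordinal. For a finite set of ordinals $p$, let $H^\nu_t(p)$ be the least $t$-closed set containing $p$. It is increasing and continuous in $t$.

Suppose that $Y$ is $t$-closed, $\eta = Y \cap \nu$, and $\pi$ is the transitive collapse of $Y$, so that $\pi(\nu) = \eta$. Then $\pi$ induces an order isomorphism from the $\nu$-terms supported in $Y$ onto the $\eta$-terms of rank less than $\pi[Y]$. For a location $t' \subseteq t$, the images of the members of $t'$ supported in $Y$ form a location for $\eta$, which we denote by $\pi t'$.

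\begin{lemma}[Condensation] \label{Condensation}
In this situation, $f^\eta(\pi\sigma) = \pi f^\nu(\sigma)$ for all $\sigma \in t$ supported in $Y$, with either side defined if the other is. Consequently, $\pi[H^\nu_{t'}(q)] = H^\eta_{\pi t'}(\pi[q])$ for all locations $t' \subseteq t$ and finite $q \subseteq Y$.
\end{lemma}

\begin{proof}
Call $(\gamma,\varphi)$ \emph{available} if $\gamma \in Y \setminus \nu$, $t$ contains all compound terms of rank less than $\gamma$, and $t$ contains all terms $(\gamma,\psi,\vec\tau)$ for which $\exists z \psi$ is a subformula of $\varphi$. We prove by induction on $\gamma$, and then on $\varphi$, that for available $(\gamma,\varphi)$ and terms $\vec\tau$ of rank less than $\gamma$ supported in $Y$,
$$
W^\nu_\gamma \models \varphi(\vec\tau) \ \Longleftrightarrow \ W^\eta_{\pi(\gamma)} \models \varphi(\pi\vec\tau).
$$

Let $\varphi$ be atomic. If the terms are constants, the equivalence holds because $\pi$ is the identity on $\eta$. Otherwise let $\delta \in Y$ be the largest of their ranks. Each term denotes a subset of $W^\nu_\delta$ defined over $W^\nu_\delta$ from terms of rank less than $\delta$ supported in $Y$. So the atomic statement translates into a statement over $W^\nu_\delta$ about those terms. The translation depends only on the shapes of the terms and the order of their ranks, so it is the same on both sides, and the inductive hypothesis for $\delta$ applies.

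The Boolean steps are trivial. For an existential formula true on the left, $f^\nu$ provides a witness supported in $Y$. For one true on the right, the witness is denoted by a term of rank less than $\pi(\gamma)$, and every such term is an image under $\pi$.

Now if $\sigma = (\gamma,\varphi,\vec\tau) \in t$ is supported in $Y$, then $(\gamma,\varphi)$ is available, and $f^\nu(\sigma)$ is supported in $Y$ if it is defined. As $\pi$ preserves the order of terms, $f^\eta(\pi\sigma) = \pi f^\nu(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Partial Square} (Partial Square)]
Let $\Sigma$ be the set of limit ordinals $\nu \in (\la,\ka)$ such that $\nu \subseteq H^\nu_t(p)$ for some location $t$ and finite $p$. Suppose that a term $\tau$ of rank less than $\gamma$ denotes a surjection $e : \la \to \nu$. For $\zeta < \la$, the set $\{e(\zeta)\}$ is denoted by a term of rank $\gamma$ with parameters $\tau$ and $\zeta$, and $f^\nu$ sends this term to the constant $e(\zeta)$. So $\Sigma$ contains every limit ordinal in $(\la,\ka) \setminus R(A)$.

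For $\nu \in \Sigma$, let $s = s(\nu)$ be the least location which works for some $p$. Let $p = p(\nu)$ be the least finite set which works for $s$, comparing finite sets by the largest element of their symmetric difference. The location $s$ is not empty. It has no last element $\sigma$, since otherwise we could remove $\sigma$ from $s$ and add $\supp(f^\nu(\sigma))$ to $p$. Let $\tp(s)$ be the least ordinal above the ranks of all members of $s$. Ordinals at least $\tp(s)$ play no role in the closure, so $p \subseteq \tp(s)$.

\bigskip

\textbf{Claim 1:} $\tp(s) \subseteq H^\nu_s(p)$.

\emph{Proof:} Let $\pi$ collapse $Y = H^\nu_s(p)$. By Lemma \ref{Condensation} (Condensation), $\pi[Y] = H^\nu_{\pi s}(\pi[p])$, and this set contains $\nu$. Since $\pi s \subseteq s$ and $\pi[p] \le p$, minimality gives $\pi s = s$ and $\pi[p] = p$. So $Y = \pi[Y]$, which is an ordinal containing the ranks of all members of $\pi s = s$.

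\bigskip

Let $t_0$ be the least location containing a term of rank $\max(p \cup \{\nu\})$. Then $t_0 \subsetneq s$. For $t_0 \subseteq t \subsetneq s$, let $\nu_t = H^\nu_t(p) \cap \nu$. These ordinals are less than $\nu$ by the minimality of $s$, so they form a club $Q_\nu$ in $\nu$.

Consider $\eta \in \acc(Q_\nu)$, and let $t \supseteq t_0$ be least with $\nu_t = \eta$. Then $t$ has no last element. Let $\pi$ collapse $Y = H^\nu_t(p)$.

\bigskip

\textbf{Claim 2:} $\eta \in \Sigma$, $s(\eta) = \pi t$, and $p(\eta) = \pi[p]$.

\emph{Proof:} By Lemma \ref{Condensation} (Condensation), $\eta \subseteq H^\eta_{\pi t}(\pi[p])$. So $\eta \in \Sigma$ and $s(\eta) \subseteq \pi t$. Also $p(\eta) \subseteq \tp(s(\eta)) \subseteq \pi[Y]$, so $p(\eta) = \pi[q]$ for a finite $q \subseteq Y$.

If $s(\eta) \ne \pi t$, choose $t'$ with $t_0 \subseteq t' \subsetneq t$ such that $s(\eta) \subseteq \pi t'$ and $q \subseteq H^\nu_{t'}(p)$. Then $\eta \subseteq \pi[H^\nu_{t'}(p)]$, contradicting $\nu_{t'} < \eta$. Hence $s(\eta) = \pi t$, and so $q \le p$.

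Since $t \supseteq t_0$, we have $\pi[p] \subseteq \tp(\pi t)$. By Claim 1 for $\eta$, it follows that $\pi[p] \subseteq H^\eta_{\pi t}(\pi[q])$. So $p \subseteq H^\nu_s(q)$, and therefore $\nu \subseteq H^\nu_s(q)$. By the minimality of $p$, $q = p$.

\bigskip

The proper initial segments of $\pi t$ containing $\pi t_0$ are the locations $\pi t'$ with $t_0 \subseteq t' \subsetneq t$. So by Claim 2 and Lemma \ref{Condensation} (Condensation), $Q_\eta = Q_\nu \cap \eta$.

It remains to reduce the order types. A \emph{program} is a finite description of how to compute an ordinal from $\nu$, the members of $p$ (referred to by their position), and specified ordinals below $\la$, by applying the functions $g_\eta$, forming terms, applying $f^\nu$, and selecting members of supports. Fix a list of all programs of length $\la$, independent of $\nu$. A program has at most one output. The set $H^\nu_t(p)$ consists of the outputs of programs which apply $f^\nu$ only to members of $t$; we say that these programs run in $t$.

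For $\zeta \in Q_\nu$, take the least $t' \supseteq t_0$ with $\nu_{t'} > \zeta$, and let $m_\nu(\zeta) < \la$ be the least index of a program which runs in $t'$ and has output $\zeta$. Then $m_\nu$ is injective. By Claim 2 and Lemma \ref{Condensation} (Condensation), $m_\eta = m_\nu \res \eta$ for all $\eta \in \acc(Q_\nu)$.

For $\xi \le \la$, let $\delta^\nu_\xi = \sup \{ \zeta \in Q_\nu : m_\nu(\zeta) < \xi \}$. This sequence is non-decreasing and continuous, and it first reaches $\nu$ at a limit stage because $m_\nu$ is injective. So its values strictly between $0$ and $\nu$ form a club $D_\nu \subseteq Q_\nu$ of order type at most $\la$. Let $\eta \in \acc(D_\nu)$, and let $\xi$ be least with $\delta^\nu_\xi = \eta$. Then $\xi$ is a limit ordinal, $\eta \in \acc(Q_\nu)$, and $\delta^\eta_{\xi'} = \delta^\nu_{\xi'}$ for all $\xi' \le \xi$. Hence $D_\eta = D_\nu \cap \eta$.
\end{proof}

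\begin{corollary} \label{short}
Let $A \subseteq \ka$. Any scaffold $\langle C_\nu : \nu \in \Gamma \rangle$ with $\Gamma \subseteq (\la,\ka) \setminus R(A)$ is short.
\end{corollary}

\begin{proof}
With $D_\nu$ as in Proposition \ref{Partial Square} (Partial Square), assign the club $\drop(D_\nu,C_\nu)$ to each limit node $\nu$.
\end{proof}

\section{A Filter Closed Under the Mahlo Operation} \label{Filter}

We first construct the scaffolds to which Theorem \ref{Labelling} (Labelling) is applied.

\begin{lemma}[Scaffolds in $L$] \label{Scaffolds in L}
Let $M \subseteq \ka$ be in $L$. Then there is a scaffold $\langle C_\nu : \nu \in \Gamma \rangle$ with $\Gamma \cap M = \emptyset$ and with the following property. If $\alpha < \ka$ is regular and uncountable in $L$ and $M \cap \alpha$ is non-stationary in $L$, then some thread in $L$ is a club in $\alpha$.
\end{lemma}

\begin{proof}
Work in $L$. For a limit ordinal $\nu < \ka$, let $\beta(\nu)$ be the least limit ordinal $\beta > \nu$ such that $L_\beta$ contains both $M \cap \nu$ and a club in $\nu$ disjoint from $M$, if there is one. For $\eta < \nu$, let $N(\nu,\eta) \prec L_{\beta(\nu)}$ be the set of elements definable from parameters in $\eta \cup \{ \nu, M \cap \nu \}$. Let
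$$
C_\nu = \{ \eta < \nu : N(\nu,\eta) \cap \nu = \eta \}.
$$
This set is closed in $\nu$. Let $\Gamma$ be the set of $\nu \notin M$ for which $\beta(\nu)$ is defined.

Suppose that $\beta(\nu)$ is defined and $\eta \in C_\nu$. Then $\eta$ is a limit ordinal. The model $N(\nu,\eta)$ contains a club in $\nu$ disjoint from $M$, and $\eta$ is a limit point of that club, so $\eta \notin M$. The transitive collapse of $N(\nu,\eta)$ is some $L_{\bar\beta}$, and it sends $\nu$ to $\eta$ and $M \cap \nu$ to $M \cap \eta$. By elementarity, $\bar\beta = \beta(\eta)$. So $\eta \in \Gamma$. For $\eta' < \eta$ the collapse maps $N(\nu,\eta')$ onto $N(\eta,\eta')$, so $C_\eta = C_\nu \cap \eta$.

Thus we have a scaffold, and $C_\nu$ is a thread whenever $\beta(\nu)$ is defined. For $\alpha$ as in the statement, $\beta(\alpha)$ is defined, and $C_\alpha$ is unbounded in $\alpha$ by regularity.
\end{proof}

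\begin{definition}
Let $\mathcal F$ be the collection of sets $M \subseteq \ka$ for which there are $A \subseteq \ka$ and a club $E \subseteq \ka$ such that $R(A) \cap E \subseteq M$.
\end{definition}

We may always take $E$ to consist of limit ordinals above $\la$. Given finitary relations $X_j$ on $\ka$ for $j < \ka$, G\"{o}del pairing provides a set $B \subseteq \ka$ such that for club many $\alpha$, the restriction of each $X_j$ with $j < \alpha$ to $\alpha$ is in $L[B \cap \alpha]$. We say that $B$ \emph{codes} these relations. We always include the relation $g_\eta(\zeta) = \gamma$ among them. As a result, any $\alpha \in R(B)$ in that club is the successor of $\la$ in $L[B \cap \alpha]$. In particular, it is regular in $L[B \cap \alpha]$ and in $L$.

\begin{proposition} \label{filter}
Under the assumptions of Theorem \ref{Labelling} (Labelling):
\begin{enumerate}
\item $\mathcal F$ contains all clubs and the set of regular cardinals of $L$ below $\ka$, and is closed under supersets and diagonal intersections;
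\item $\emptyset \notin \mathcal F$;
\item if $M \in \mathcal F \cap L$, then $\Tr(M)^L \in \mathcal F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) After the preceding remarks, only diagonal intersections need an argument. Let $A_j$ and $E_j$ witness that $M_j \in \mathcal F$ for $j < \ka$, and let $B$ code the sets $A_j$. For club many $\alpha$ and all $j < \alpha$, we have $\alpha \in E_j$ and $L[A_j \cap \alpha] \subseteq L[B \cap \alpha]$. If such an $\alpha$ is in $R(B)$, then $\alpha \in R(A_j) \cap E_j \subseteq M_j$ for all $j < \alpha$.

(2) Suppose that $R(A) \cap E = \emptyset$. Then $\langle E \cap \nu : \nu \in E \rangle$ is a scaffold, it is short by Corollary \ref{short}, and $E$ is a thread. Let $h$ and $\ell$ be given by Theorem \ref{Labelling} (Labelling). The map $\varepsilon \mapsto \ell(\varepsilon, \min(E \setminus h(\varepsilon)))$ is an injection of $\ka$ into $\la$, which is impossible.

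(3) Fix $A$ and $E$ with $R(A) \cap E \subseteq M$, and let $\langle C_\nu : \nu \in \Gamma \rangle$ be given by Lemma \ref{Scaffolds in L} (Scaffolds in $L$). Then $\langle C_\nu \cap E : \nu \in \Gamma \cap E \rangle$ is a scaffold. Its domain is disjoint from $R(A)$, so it is short by Corollary \ref{short}. Let $h$ and $\ell$ be given for it by Theorem \ref{Labelling} (Labelling), and let $B$ code $E$, $h$, and $\ell$.

Let $E'$ be a club of ordinals in $\acc(E)$ which are closed under $h$ and at which the coding is valid. We show that $R(B) \cap E' \subseteq \Tr(M)^L$. Let $\alpha \in R(B) \cap E'$. Then $\alpha$ is regular and larger than $\la$ in $W = L[B \cap \alpha]$.

Suppose for a contradiction that $M \cap \alpha$ is non-stationary in $L$. Fix a thread $C \in L$ of the original scaffold which is a club in $\alpha$. Both $C$ and $E \cap \alpha$ are clubs in $W$, so $C \cap E$ is unbounded in $\alpha$. It is a thread of the restricted scaffold. Therefore
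$$
\varepsilon \mapsto \ell \big( \varepsilon, \ \min((C \cap E) \setminus h(\varepsilon)) \big)
$$
is an injection of $\alpha$ into $\la$. It belongs to $W$, which is a contradiction.
\end{proof}

\begin{thm} \label{coherent tree}
Assume that $\Diamond(\la)$ holds or $\mathfrak d_\la > \ka$. If $\ka$ is not greatly Mahlo in $L$, then there exists a uniformly $\mu$-coherent $\ka$-Suslin tree.
\end{thm}

\begin{proof}
Assume that there is no such tree. In $L$, let $\mathcal G$ be the least collection of subsets of $\ka$ which contains all clubs and the set of regular cardinals, and is closed under supersets, diagonal intersections, and $\Tr$. It is generated by a transfinite recursion in $L$. By Proposition \ref{filter} and induction along this recursion, $\mathcal G \subseteq \mathcal F$, and so $\emptyset \notin \mathcal G$. Hence $\mathcal G$ witnesses that $\ka$ is greatly Mahlo in $L$.
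\end{proof}

\section{Free Suslin Trees} \label{Free}

Larson \cite{larson} derived a free $\omega_1$-Suslin tree from a uniformly coherent one. The same idea works in our setting.

\begin{proposition} \label{free}
If there exists a uniformly $\mu$-coherent $\ka$-Suslin tree $T$, then there exists a free $\ka$-Suslin tree.
\end{proposition}

\begin{proof}
By recursion on $\nu < \ka$, we define a map $r$ from level $\la \cdot \nu$ of $T$ into ${}^\nu 2$. We let $U_\nu$ be its range, and fix an injection $\iota_\nu : U_\nu \to \la$. For $x$ of height $\la \cdot \nu$ and $\gamma < \nu$, let
$$
r(x)(\gamma) = x \big( \la \cdot \gamma + \iota_\gamma(r(x) \res \gamma) \big).
$$
This makes sense because $r(x) \res \gamma = r(x \res \la \cdot \gamma) \in U_\gamma$. Then $U = \bigcup_\nu U_\nu$ is a tree of height $\ka$ in which every node has two immediate successors and has extensions to all higher levels.

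Let $u_0,\ldots,u_{n-1} \in U_\beta$ be distinct, and fix $y_j$ with $r(y_j) = u_j$. For $x \in T$ of height $\la \cdot \nu$, where $\nu \ge \beta$, let $x^{(j)} \in T$ be the result of replacing $x \res \la \cdot \beta$ by $y_j$. The map $\Phi(x) = (r(x^{(0)}),\ldots,r(x^{(n-1)}))$ is an order preserving map into the derived tree of $u_0,\ldots,u_{n-1}$.

We claim that $\Phi$ is onto. Let $(v_0,\ldots,v_{n-1})$ be in the derived tree, with $v_j = r(x_j) \in U_\nu$. The sets $Z_j = \{ \la \cdot \gamma + \iota_\gamma(v_j \res \gamma) : \beta \le \gamma < \nu \}$ are pairwise disjoint. Let $x$ agree with $x_j$ on $Z_j$ for each $j$, and with $x_0$ elsewhere. Then $x$ differs from $x_0$ on a small set, so $x \in T$. An induction on $\gamma$ shows that $r(x^{(j)}) = v_j$ for all $j < n$.

Consequently, any antichain of the derived tree lifts to an antichain of $T$ of the same size. So every derived tree, including $U$ itself, is $\ka$-Suslin.
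\end{proof}

\section{The Case of a Small Dominating Number} \label{Small}

In this section, $\mu = \omega$, so \textsf{CH} holds and $\ka = \omega_2$. Let $S^2_0$ and $S^2_1$ be the sets of ordinals below $\omega_2$ of cofinality $\omega$ and $\omega_1$ respectively. The principle $\Box(\omega_2)$ asserts the existence of a sequence of clubs $C_\delta \subseteq \delta$, for limit $\delta < \omega_2$, with two properties. It is \emph{coherent}: $C_\eta = C_\delta \cap \eta$ for all $\eta \in \acc(C_\delta)$. And there is no club $C \subseteq \omega_2$ such that $C_\eta = C \cap \eta$ for all $\eta \in \acc(C)$.

\begin{thm} \label{small d}
If \textsf{CH}, $\mathfrak d_{\omega_1} = \omega_2$, and $\Box(\omega_2)$ hold, then there exists an $\omega_2$-Suslin tree.
\end{thm}

Rinot \cite{rinot} proved this with $2^{\omega_1} = \omega_2$ in place of $\mathfrak d_{\omega_1} = \omega_2$, and we adapt his approach. The next lemma replaces the enumeration of all subsets of $\omega_1$. It is a form of known results relating $\mathfrak d_{\omega_1}$ to the generalized meager ideal (see \cite{BBFM}). As with trees, stronger conditions are larger.

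\begin{lemma} \label{dense sets}
Assume \textsf{CH} and $\mathfrak d_{\omega_1} = \omega_2$. Let $P$ be a poset of size $\omega_1$ in which countable chains have upper bounds. Then there are functions $\varphi_j : P \to P$ for $j < \omega_2$, with $\varphi_j(p) \ge p$ for all $p$, such that every dense open subset of $P$ contains the range of some $\varphi_j$.
\end{lemma}

\begin{proof}
Fix a family $\mathcal D$ of $\omega_2$-many functions such that every function from $\omega_1$ to $\omega_1$ is dominated everywhere by a member of $\mathcal D$. Write $P = \{ p_\zeta : \zeta < \omega_1 \}$. An \emph{array} is a function from $\xi \times \omega$ to $P$ for some $\xi < \omega_1$. Order arrays with the same domain pointwise, and enumerate all arrays injectively as $\langle a_j : j < \omega_1 \rangle$.

For $g \in \mathcal D$, define arrays $b^g_\xi$ with domain $\xi \times \omega$ by recursion on $\xi$. First choose an array $a_j$ with this domain such that $a_j(\zeta,n)$ is above $p_\zeta$ and above $b^g_{\xi'}(\zeta,n)$ whenever $\zeta < \xi' < \xi$. Let $\langle c_n : n < \omega \rangle$ list $a_j$ together with all $a_{j'} \ge a_j$ such that $j' < g(j)$. Set $b^g_\xi(\zeta,n) = c_n(\zeta,n)$. For $g, g' \in \mathcal D$ and $n < \omega$, consider the function
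$$
p_\zeta \mapsto b^g_{\max(g'(\zeta),\zeta+1)}(\zeta,n).
$$
We show that these $\omega_2$-many functions are as required.

Let $U$ be dense open. Choose $g$ so that for every $j$ there is $j' < g(j)$ such that $a_{j'} \ge a_j$ and all values of $a_{j'}$ are in $U$. Then for each $\xi$ there is $n$ with $b^g_\xi(\zeta,n) \in U$ for all $\zeta < \xi$. A single $n$ works for uncountably many $\xi$. Choose $g'$ so that for every $\zeta$, some such $\xi$ lies in $(\zeta,g'(\zeta)]$. The function given by $g$, $g'$, and $n$ has range contained in $U$.
\end{proof}

The next lemma combines known consequences of $\Box(\omega_2)$ with Shelah's club guessing argument (compare \cite{rinot, BR}).

\begin{lemma} \label{guessing}
Assume $\Box(\omega_2)$. Then there are a set $S \subseteq S^2_0$, a stationary set $Z \subseteq S^2_1$, and a coherent sequence $\langle C_\delta \rangle$ such that:
\begin{enumerate}
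\item $S \cap \gamma$ is non-stationary in $\gamma$ for all $\gamma \in Z$;
\item for every club $E \subseteq \omega_2$ there is $\delta \in S$ with $\sup(\nacc(C_\delta) \cap E) = \delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $\Box(\omega_2)$-sequence $\langle Q_\delta \rangle$. Note that for no stationary set of $\delta$ are the clubs $Q_\delta$ initial segments of one another, since their union would be a club of the forbidden kind.

There is $\varepsilon$ such that both $\{ \delta \in S^2_0 : \varepsilon \in Q_\delta \}$ and its complement in $S^2_0$ are stationary. For otherwise, a diagonal intersection gives a set $Q$ such that $Q_\delta = Q \cap \delta$ for almost all $\delta \in S^2_0$. For $\gamma \in S^2_1$ above $\varepsilon$, one of these two sets is disjoint from $\acc(Q_\gamma) \setminus (\varepsilon+1)$. So one of them, which we call $S$, satisfies (1) for a stationary set $Z$.

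For a club $D \subseteq \omega_2$, let $Q^D_\delta = \drop(Q_\delta, D \cap \delta)$ if $\delta \in \acc(D)$, and $Q^D_\delta = Q_\delta \setminus (\sup(D \cap \delta)+1)$ otherwise. This is a coherent sequence. Suppose that none of these sequences satisfies (2). Then there is a decreasing sequence of clubs $\langle E_j : j < \omega_1 \rangle$ such that $\nacc(Q^{E_j}_\delta) \cap E_{j+1}$ is bounded in $\delta$ for all $\delta \in S$ and $j < \omega_1$. Let $E = \bigcap_j E_j$.

There is $\delta \in S \cap \acc(E)$ such that $(E \cap \delta) \setminus Q_\delta$ is unbounded in $\delta$. For otherwise, by Fodor's lemma, stationarily many $Q_\delta$ contain $E \cap \delta$ above a fixed point, and by coherence they are initial segments of one another. As $\cf(\delta) = \omega$, some $\varepsilon' < \delta$ bounds $\nacc(Q^{E_j}_\delta) \cap E_{j+1}$ for infinitely many $j$.

Pick $\eta \in (E \cap \delta) \setminus Q_\delta$ above $\varepsilon'$. Let $\gamma = \min(Q_\delta \setminus \eta)$ and $\gamma_j = \sup(E_j \cap \gamma)$. Then $\gamma_j \ge \eta > \sup(Q_\delta \cap \gamma)$, so $\gamma_j \in \nacc(Q^{E_j}_\delta)$. Hence, for infinitely many $j$, $\gamma_j \notin E_{j+1}$ and therefore $\gamma_{j+1} < \gamma_j$. This is impossible, since $\langle \gamma_j : j < \omega_1 \rangle$ is non-increasing.
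\end{proof}

\begin{proof}[Proof of Theorem \ref{small d}]
Fix $S$, $Z$, and $\langle C_\delta \rangle$ as in Lemma \ref{guessing}. For $0 < \beta < \omega_2$, fix a surjection $d_\beta : \omega_1 \to \beta \times \beta$. By \textsf{CH} and the Engelking--Kar{\l}owicz theorem \cite{EK}, there are functions $f_i : \omega_2 \to \omega_1$ for $i < \omega_1$ such that every countable partial function from $\omega_2$ to $\omega_1$ is contained in one of them. Below, ``least'' refers to a fixed well-ordering of ${}^{<\omega_2}2$.

We build trees $T_i \subseteq {}^{<\omega_2}2$ for $i < \omega_1$ simultaneously, level by level. We maintain that levels have size at most $\omega_1$ and that every node has an extension on each higher level. At successor levels, include both immediate successors of every node. At levels in $S^2_0 \setminus S$, include the unions of all cofinal branches of the part already built.

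For $\gamma \in Z$, fix a club $c_\gamma \subseteq \gamma$ disjoint from $S$. Let $P_\gamma$ be the disjoint union over $i < \omega_1$ of the sets of nodes of $T_i$ with height in $c_\gamma$. Countable chains of $P_\gamma$ have upper bounds. Once the levels below $\gamma$ are built, fix functions $\varphi_{\gamma,j}$ for $j < \omega_2$ as in Lemma \ref{dense sets}.

For $z \in T_i$ and a level $\beta$ above $z$ which is already built, define an extension $\mathrm{ext}_i(z,\beta)$ on level $\beta$ as follows. Let $(\gamma,j) = d_\beta(f_i(\beta))$. If $\gamma \in Z$ and $z$ has height less than $\gamma$, take the least extension of $z$ in $P_\gamma$, apply $\varphi_{\gamma,j}$, and take the least extension of the result on level $\beta$. Otherwise take the least extension of $z$ on level $\beta$.

For a limit ordinal $\delta$ and $x \in T_i$ of height less than $\delta$, define $b^\delta_x$ as the union of a chain built along $C_\delta$. Begin with the least extension of $x$ on the first level in $C_\delta$ above $x$. Pass from each member of $C_\delta$ to the next using $\mathrm{ext}_i$, and take unions at limit points. By coherence, the union at a limit point $\eta$ is $b^\eta_x$, which is already in $T_i$. If $\delta \in S \cup S^2_1$, let level $\delta$ of $T_i$ consist exactly of the nodes $b^\delta_x$. This completes the construction.

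Suppose for a contradiction that each $T_i$ has a maximal antichain $A_i$ of size $\omega_2$. Let $U_i$ be the set of nodes of $T_i$ which extend a member of $A_i$, and let $U$ be the disjoint union of the sets $U_i$. Let $Z'$ be the set of $\gamma \in Z$ such that $U \cap P_\gamma$ is dense in $P_\gamma$. It contains the intersection of $Z$ with a club, so it is unbounded. For $\gamma \in Z'$, choose $j(\gamma)$ so that the range of $\varphi_{\gamma,j(\gamma)}$ is contained in $U$.

Let $E$ be the club of limit points of $Z'$ which are closed under $\gamma \mapsto j(\gamma)$. Fix $\delta \in S$ and an increasing sequence $\langle \beta_n : n < \omega \rangle$ in $\nacc(C_\delta) \cap E$ which is cofinal in $\delta$. Choose $\gamma_n \in Z'$ with $\sup(C_\delta \cap \beta_n) < \gamma_n < \beta_n$. There is $i < \omega_1$ such that $d_{\beta_n}(f_i(\beta_n)) = (\gamma_n,j(\gamma_n))$ for all $n$.

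For any $x \in T_i$ of height less than $\delta$ and all large $n$, the construction of $b^\delta_x$ applies $\varphi_{\gamma_n,j(\gamma_n)}$ in the step leading to $\beta_n$. Thus level $\delta$ of $T_i$ is contained in $U_i$. So $A_i$ has no member above level $\delta$ and has size at most $\omega_1$, which is a contradiction. Hence some $T_i$ is $\omega_2$-Suslin.
\end{proof}

\section{The Main Result} \label{Main}

\begin{thm}[Main Theorem] \label{main theorem}
Suppose that $\mu$ is an infinite cardinal, $2^\mu = \mu^+$, and $\mu^{++}$ is not greatly Mahlo in $L$. Then:
\begin{enumerate}
\item there exists a $\mu^{++}$-Suslin tree;
\item if $\mu$ is uncountable, or if $\mu = \omega$ and $\Diamond$ holds, then there exists a free $\mu^{++}$-Suslin tree.
\end{enumerate}
\end{thm}

\begin{proof}
By a theorem of Shelah \cite{shelah}, if $\mu$ is uncountable then $2^\mu = \mu^+$ implies $\Diamond(\mu^+)$. So (2) follows from Theorem \ref{coherent tree} and Proposition \ref{free}.

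It remains to prove (1) for $\mu = \omega$. If $\mathfrak d_{\omega_1} > \omega_2$, then Theorem \ref{coherent tree} applies. Otherwise $\mathfrak d_{\omega_1} = \omega_2$. Since $\omega_2$ is not greatly Mahlo in $L$, it is not weakly compact in $L$. By a theorem of Jensen and Todor\v{c}evi\'{c} (see \cite{todorcevic}), it follows that $\Box(\omega_2)$ holds. Now apply Theorem \ref{small d}.
\end{proof}

\begin{corollary}[\textsf{CH} $+$ No $\omega_2$-Suslin Tree]
If \textsf{CH} holds and there is no $\omega_2$-Suslin tree, then $\omega_2$ is greatly Mahlo in $L$. In particular, this theory proves the consistency of the existence of a Mahlo cardinal, and hence the consistency of $\textsf{CH} + \neg \Box_{\omega_1}$.
\end{corollary}

\begin{corollary}[No Free $\mu^{++}$-Suslin Tree]
If $\mu$ is uncountable, $2^\mu = \mu^+$, and there is no free $\mu^{++}$-Suslin tree, then $\mu^{++}$ is greatly Mahlo in $L$.
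\end{corollary}

By \cite{LS}, the strength of \textsf{CH} together with the non-existence of $\omega_2$-Suslin trees therefore lies between a greatly Mahlo cardinal and a weakly compact cardinal. We leave open whether the lower bound is optimal.

\end{document}
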